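\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\can}{\omega_{\rm can}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Lagrangian barrier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Lagrangian barrier theorem of Biran and Lu in all
dimensions, without Gromov--Witten invariants. A ball violating the
theorem would give an explicit Lagrangian $S^{2n-1}\times S^1$ with
integral periods in a cylinder whose base has area less than one.
A classical argument of Gromov and Sikorav rules this out.
\end{abstract}

\maketitle

\section{Main Results}

Let $(M,\omega,J)$ be a closed connected K\"ahler manifold of complex
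dimension $n$ with integral class $[\omega]$. A {\it polarization}
${\mathcal P}=(M,\omega,J;\Sigma)$ of {\it degree} $k\in\N$ is a choice
of a smooth reduced complex hypersurface $\Sigma$ Poincar\'e dual to
$k[\omega]$. Take a holomorphic section $s$ of ${\mathcal O}(\Sigma)$
defining $\Sigma$ and a Hermitian metric with Chern form $k\omega$. The
{\it skeleton} $\triangle_{\mathcal P}$ is the union of those gradient
trajectories of $-\log\|s\|^2$ which are relatively compact in
$M\setminus\Sigma$. We write $B^{2n}(\lambda)$ for the closed ball of
radius $\lambda$ in the standard symplectic space $\R^{2n}$.

The next two theorems are due to Biran \cite{Bi} when $n\le3$ or
$\omega|_{\pi_2(M)}=0$, and to Lu \cite{Lu} in general. The second is
the main one.

\begin{theorem}\label{t:cw}
Let $(M,\omega)$ be a closed connected K\"ahler manifold with rational
symplectic class, and let $\epsilon>0$. Then $M$ contains a Lagrangian
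CW-complex which meets every symplectically embedded $B^{2n}(\epsilon)$.
\end{theorem}

\begin{theorem}\label{t:main}
Let ${\mathcal P}=(M,\omega,J;\Sigma)$ be a polarization of degree $k$.
If $\pi\lambda^2\ge 1/k$, then the image of every symplectic embedding
$B^{2n}(\lambda)\to(M,\omega)$ meets $\triangle_{\mathcal P}$.
\end{theorem}

Here a {\it Lagrangian CW-complex} is a finite connected CW-complex of
dimension $n$, embedded in $M$ so that its open cells are smooth
isotropic submanifolds. Biran showed that the complement of the skeleton
is a standard symplectic disc bundle, a notion recalled in Section 2.
Both theorems therefore come down to the following statement.

\begin{theorem}\label{t:disc}
Let $(M,\omega)$ be a closed symplectic $2n$-manifold with integral
class $[\omega]$. Let $E\subset M$ be an open set symplectomorphic to a
standard symplectic disc bundle with fibres of area $1$. If
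$\pi\lambda^2\ge1$, then $B^{2n}(\lambda)$ has no symplectic embedding
into $E$.
\end{theorem}

Biran and Lu compactify a slightly smaller disc bundle to a
$\CP^1$-bundle and look for a holomorphic sphere in the fibre class
through the centre of the ball. Spheres in the section at infinity can
have very small area, so bubbling has to be dealt with. Biran does this
with his extra hypotheses, and Lu with virtual moduli cycles. The same
compactification is used in Opshtein's bound for the Lagrangian capacity
of $M\setminus\triangle_{\mathcal P}$ \cite[Theorem 3]{Op} (see also
\cite{OS}). There the spheres are obtained under an area hypothesis
\cite[Lemma 4.2]{Op}, and neck stretching follows. Barriers coming from
singular divisors are treated in \cite{Ga}, also by neck stretching.

The proof below uses no compactification, no count of spheres and no
monotonicity lemma, and it never changes an almost complex structure to
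fit the ball. It keeps the ambient manifold $M$, in which all areas are
integers, so that no bubble of area less than $1$ exists. For this
reason the embedding $E\subset M$ is a hypothesis of
Theorem~\ref{t:disc}, whereas Lu's computation also applies to abstract
disc bundles. In Theorems~\ref{t:cw} and~\ref{t:main} the embedding is
given.

\section{Proof of Theorems}

The plan is to exhibit $E$ as the symplectic reduction of a hypersurface
in $(M,2\omega)\times D$, where $D$ is a disc of area $1$. The boundary
of a ball in $E$ then lifts to a Lagrangian submanifold of
$\CP^{n-1}\times M\times D$, to which a lemma of Gromov and Sikorav
applies.

Several of these ideas have earlier sources. The Lagrangian sphere
$S^{2n-1}\subset\CP^{n-1}\times\C^n$ is well known; see
\cite{ALP,BC}. Replacing a Lagrangian by a displaceable circle bundle
over it is a method of Biran and Cieliebak \cite{BC,Bi2}. Mohnke
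\cite{Mo} obtained Reeb chords by building a Lagrangian whose periods
would otherwise be too large for a disc of small area to exist. The step
that appears to be new is Lemma~\ref{l:red} and its use for the barrier
problem.

From now on $\C^m$ carries the form
$\omega_0=\frac1\pi\sum dx_j\wedge dy_j$, so that a disc of radius $R$
has area $R^2$. The open unit disc in $\C$ is denoted by $D$.

Let $(\Sigma,\sigma)$ be a closed symplectic manifold and
$p:L\to\Sigma$ a Hermitian line bundle with a unitary connection. Let
$r$ be the norm on $L$. Let $\alpha$ be the $1$-form on $L\setminus0$
which vanishes on horizontal vectors and restricts to the angular form
$d\theta/2\pi$ on each fibre, and suppose that $d\alpha=-p^*\sigma$. The
{\it standard symplectic disc bundle} is $E=\{r<1\}\subset L$ with the
form $\can=p^*\sigma+d(r^2\alpha)$. Its fibres are copies of
$(D,\omega_0)$, and off the zero section
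\begin{equation}\label{e:can}
\can=d\bigl((r^2-1)\alpha\bigr).
\end{equation}
As in \cite{Lu}, we start from Biran's description of the complement of
the skeleton. It holds with no condition on $n$ or $\pi_2(M)$, and its
proof involves no pseudoholomorphic curves.

\begin{theorem}[{\cite[Theorems 2.6.A and 1.A]{Bi}}]\label{t:biran}
For a polarization ${\mathcal P}$ of degree $k$, the manifold
$(M\setminus\triangle_{\mathcal P},k\omega)$ is symplectomorphic to a
standard symplectic disc bundle $(E,\can)$ over
$(\Sigma,k\omega|_\Sigma)$. There is also an embedded isotropic
CW-complex $\triangle\subset M$ whose complement has the same property.
\end{theorem}

Let $Q=\{r=1\}\subset L$ be the unit circle bundle. Put
$\rho(w)=\sqrt{(1+|w|^2)/2}$, so that $0<\rho<1$ on $D$, and define
\begin{align*}
q&:Q\times D\to E, & q(x,w)&=wx,\\
F&:Q\times D\to E\times D, & F(x,w)&=(\rho(w)x,\,w).
\end{align*}
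The map $q$ is a circle bundle with fibres
$\{(\bar\zeta x,\zeta w):|\zeta|=1\}$. The map $F$ is clearly an
embedding.

\begin{lemma}\label{l:red}
We have $F^*(2\can\oplus\omega_0)=q^*\can$. The image under $F$ of each
fibre of $q$ bounds a disc of area $-1$ in
$(E\times D,\,2\can\oplus\omega_0)$.
\end{lemma}

\begin{proof}
By continuity it suffices to check the identity where
$w=|w|e^{i\theta}\ne0$. Write $\alpha_Q$ for the pullback of $\alpha|_Q$
to $Q\times D$. Then $q^*\alpha=\alpha_Q+d\theta/2\pi$ and
$\omega_0=d(|w|^2d\theta/2\pi)$. Since $|w|^2-1=2(\rho^2-1)$,
formula \eqref{e:can} gives
$$q^*\can=d\bigl((|w|^2-1)\alpha_Q\bigr)+\omega_0
=2\,d\bigl((\rho^2-1)\alpha_Q\bigr)+\omega_0
=F^*(2\can\oplus\omega_0).$$
The image of the fibre through $(x,w)$ bounds the disc
$\zeta\mapsto(\rho(w)\bar\zeta x,\,\zeta w)$, $|\zeta|\le1$. Its area is
$-2\rho(w)^2+|w|^2=-1$.
\end{proof}

The second lemma is Sikorav's quantitative form \cite{Si} of an argument
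of Gromov \cite{Gr}, with a closed factor $V$ added. It is also a special
case of Chekanov's theorem \cite{Ch}. We include the classical proof
(compare \cite{ALP} and \cite[Chapter 4]{Po}). It needs only the elliptic
estimates, removal of singularities and linear Fredholm theory found in
\cite[Chapter 4, Appendices B and C]{MS}.

\begin{lemma}\label{l:sik}
Let $(V,\Omega_V)$ be a closed symplectic manifold. Let $\Lambda$ be a
nonempty closed Lagrangian submanifold of
$(V\times\C,\,\Omega=\Omega_V\oplus\omega_0)$ contained in
$V\times\{|w|\le R\}$. Then some class in $H_2(V\times\C,\Lambda;\Z)$
has area in $(0,R^2]$.
\end{lemma}

\begin{proof}
Suppose that there is no such class. Fix a compatible almost complex
structure $J_V$ on $V$, put $I=J_V\oplus i$, and choose $x_0\in\Lambda$.
Let ${\mathcal B}$ be the component of the constant map in the space of
$W^{1,4}$-maps
$$u=(v,w):(\overline D,\partial D,1)\to(V\times\C,\Lambda,x_0).$$
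Every $u\in{\mathcal B}$ has area zero. Let ${\mathcal M}$ be the set of
pairs $(c,u)\in[0,R+1]\times{\mathcal B}$ with
\begin{equation}\label{e:cr}
\bar\partial_{J_V}v=0,\qquad \partial w/\partial\bar\zeta=c.
\end{equation}
Solutions are smooth, and $f=w-c\bar\zeta$ is holomorphic. Cauchy's
theorem gives
$$c=\frac1{2\pi i}\int_{\partial D}w\,d\zeta\le R.$$
By the maximum principle $|f|\le2R$, so all solutions take values in one
compact set. Moreover
$w^*\omega_0=f^*\omega_0-c^2\omega_0$ on $D$. Hence the $I$-holomorphic
map $\hat u=(v,f)$ has area
\begin{equation}\label{e:area}
\int_D\hat u^*\Omega=\int_Du^*\Omega+c^2=c^2\le R^2.
\end{equation}

We claim that ${\mathcal M}$ is compact. If $\sup|du|$ is unbounded along
a sequence of solutions, rescale at points where the supremum is
attained. The term $c\bar\zeta$, by which $u$ and $\hat u$ differ, has
bounded derivative and becomes constant in the limit. So a subsequence
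converges to a nonconstant $I$-holomorphic plane, or half-plane with
boundary on $\Lambda$, of area at most $R^2$ by \eqref{e:area}. Removing
the singularity gives a sphere or a disc with area in $(0,R^2]$, contrary
to our assumption. Thus $|du|$ is uniformly bounded, and the elliptic
estimates prove the claim.

There is no solution for $c=R+1$. For $c=0$ a solution is
$I$-holomorphic of area zero, so it is the constant $x_0$. The
linearization in $u$ at this solution is the operator $\bar\partial$ on
$\C^m$-valued functions which are real on $\partial D$ and vanish at $1$,
where $m=\dim\Lambda$. This operator is bijective. Therefore
\eqref{e:cr} is a Fredholm equation of index $1$ on
$[0,R+1]\times{\mathcal B}$, regular at $c=0$. By compactness, finitely
many inhomogeneous terms $e_j(c,\zeta,u(\zeta))$, vanishing at $c=0$,
span the cokernels along ${\mathcal M}$. Add $\sum t_je_j$ to
\eqref{e:cr}. By Sard's theorem, for generic small $(t_j)$ the solutions
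near ${\mathcal M}$ form a compact $1$-manifold with exactly one boundary
point. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:disc}]
For $n=1$ the components of $E$ are open discs of area $1$ and the claim
is clear, so let $n\ge2$. Identify $(E,\omega)$ with $(E,\can)$. If the
theorem fails, restricting and rescaling the ball gives a symplectic
embedding $\varphi:(B,\omega_0)\to(E,\can)$ of the closed unit ball
$B\subset\C^n$. Let $h:\partial B\to\CP^{n-1}$ be the Hopf map. Then
$h^*\omega_{FS}=\omega_0|_{\partial B}$, where $\omega_{FS}$ is the
Fubini--Study form giving lines area $1$. Consider the closed symplectic
manifold
$$V=\CP^{n-1}\times M,\qquad\Omega_V=(-\omega_{FS})\oplus2\omega,$$
whose symplectic class is integral.

Put $Y=q^{-1}(\varphi(\partial B))\subset Q\times D$ and
$z=\varphi^{-1}\circ q:Y\to\partial B$. The circle bundle $q$ is trivial
over $\varphi(B)$, so $Y\cong S^{2n-1}\times S^1$. Since $F$ is an
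embedding, so is
$$\iota=(h\circ z,\,F):Y\to\CP^{n-1}\times M\times\C=V\times\C.$$
By Lemma \ref{l:red}, on $Y$ we have
$$\iota^*(\Omega_V\oplus\omega_0)=-z^*\omega_0+q^*\can
=-z^*\omega_0+z^*\varphi^*\can=0.$$
As $\dim Y=2n=\frac12\dim(V\times\C)$, the image $\Lambda=\iota(Y)$ is a
closed Lagrangian submanifold. It is a compact subset of $V\times D$, so
it lies in $V\times\{|w|\le R\}$ for some $R<1$.

The group $H_1(\Lambda;\Z)\cong\Z$ is generated by the image of a fibre
of $q$. The map $h\circ z$ is constant on this fibre, so by
Lemma~\ref{l:red} the generator bounds a disc of area $-1$. Every class
in $H_2(V\times\C,\Lambda;\Z)$ is a multiple of this disc plus a class
coming from $H_2(V\times\C;\Z)$, and therefore has integer area. But
Lemma~\ref{l:sik} provides a class with area in $(0,R^2]\subset(0,1)$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
A ball $B^{2n}(\lambda)$ in $(M\setminus\triangle_{\mathcal P},\omega)$
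rescales to a ball $B^{2n}(\sqrt k\,\lambda)$ in
$(M\setminus\triangle_{\mathcal P},k\omega)$. By Theorem~\ref{t:biran},
Theorem~\ref{t:disc} applies to the open subset
$M\setminus\triangle_{\mathcal P}$ of $(M,k\omega)$. It gives
$\pi k\lambda^2<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cw}]
After rescaling $\omega$ and $\epsilon$ we may assume that $[\omega]$ is
integral. By the theorems of Kodaira and Bertini there are polarizations
of every large degree $k$. Let $\triangle$ be the isotropic CW-complex of
Theorem~\ref{t:biran}. If $\pi\epsilon^2\ge1/k$, the preceding proof shows
that $\triangle$ meets every symplectically embedded $B^{2n}(\epsilon)$.

It remains to see that $\dim\triangle=n$ for large $k$. Duality gives
$H^{n+1}(M,\triangle)\cong H_{n-1}(M\setminus\triangle)\cong
H_{n-1}(\Sigma)$. If $\dim\triangle<n$, then $H^n(\triangle)=0$, so this
group injects into $H^{n+1}(M)$ and $b_{n-1}(\Sigma)\le b_{n+1}(M)$. The
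other Betti numbers of $\Sigma$ are independent of $k$, by the Lefschetz
hyperplane theorem and Poincar\'e duality. On the other hand, by
adjunction $\chi(\Sigma)$ is a polynomial in $k$ with leading term
$(-1)^{n-1}k^n\int_M\omega^n$. So $\dim\triangle<n$ is possible for only
finitely many $k$.
\end{proof}

\end{document}
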